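\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tv}{\tilde v}
\newcommand{\txi}{\tilde\xi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Leb}{Leb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\begin{document}

\title[Observable chaos in congestion games]{Observable chaos in most two-strategy congestion games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Multiplicative weights learning in a two-strategy congestion game leads
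to a family $f_{a,b}$ of interval maps, where $a$ measures the learning
rate and $b$ is a Nash equilibrium. For $b\ne1/2$ and large $a$ these
maps are known to be Li--Yorke chaotic. Yet for rational $b$ and large
$a$ almost every trajectory is known to converge to a periodic orbit. We
show that this periodic behavior is exceptional. For every large $a$,
and all $b$ outside a set of measure $O((\log\log a)^2/\log a)$, the map
is Collet--Eckmann, and almost every trajectory has a positive Lyapunov
exponent and is distributed according to one exponentially mixing,
absolutely continuous measure. The bound is optimal up to the factor
$(\log\log a)^2$. For a fixed $b$, this kind of chaos occurs at
arbitrarily large $a$ if and only if $b$ is irrational.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Two agents choose repeatedly between two routes. Each user of the first
route pays $\alpha$ times the number of its users, and each user of the
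second route pays $\beta$ times the number of its users. Against an
opponent who takes the first route with probability $x$, the expected
costs of the routes are therefore $\alpha(1+x)$ and $\beta(2-x)$. This
is the simplest \emph{congestion game}. We ask what a typical run of a
learning algorithm looks like in it.

\subsection{Learning and chaos}

In the \emph{multiplicative weights update}~\cite{AHK} with learning
rate $\eps\in(0,1)$, an agent multiplies the probability of each route
by $1-\eps$ raised to the cost of that route, and then normalizes. If
the agents start from a common probability $x$, one round replaces $x$
by
\begin{equation}\label{map}
f_{a,b}(x)=\frac{x}{x+(1-x)\exp(a(x-b))},
\end{equation}
where $a=-(\alpha+\beta)\log(1-\eps)$ and
$b=(2\beta-\alpha)/(\alpha+\beta)$. We assume that $b\in(0,1)$. The
same maps describe a continuum of agents, and then $a$ is proportional
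to the total demand~\cite{CFMP2}.

Examples of chaos in this model were found in~\cite{PPP}. Chotibut,
Falniowski, Misiurewicz and Piliouras~\cite{CFMP} proved that $f_{a,b}$
is Li--Yorke chaotic for every $b\ne1/2$ once $a$ is large, and that the
time average of every trajectory in $(0,1)$ equals $b$. Hyperbolic
chaotic subsets were constructed in~\cite{KZC}. Chaos of these kinds can
be confined to a set of Lebesgue measure zero. This does happen: by a
theorem of Bielawski and the authors of~\cite{CFMP}, if $b$ is rational
and $a$ is large, then one periodic orbit attracts almost every
point~\cite{B1}. Periodic windows are studied further in~\cite{B2}. The
work closest to ours is~\cite{B3}, which treats natural measures of
$f_{a,b}$ and presents examples with absolutely continuous invariant
measures. We know of no earlier result that decides which behavior
prevails for large $a$.

We prove that chaos prevails, and that it is seen from almost every
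initial condition. For every large $a$, the map is \emph{stochastic}
(Definition~\ref{d:stoch} and Proposition~\ref{p:stat}) for all $b$
outside a set whose measure lies between
\[
\frac1{20\log a}\qquad\text{and}\qquad C\,\frac{(\log\log a)^2}{\log a}
\]
(Theorem~\ref{t:main}). For every irrational $b$, the map is
Collet--Eckmann for a set of $a$ of upper density one, and stochastic
for a set of $a$ of positive upper density (Theorem~\ref{t:irr}).

The proof is a parameter exclusion in the tradition of
Jakobson~\cite{J}. We borrow the idea of binding a trajectory to a
critical one from Benedicks and Carleson~\cite{BC}, and the idea of
measuring scales by a distortion sum from Tsujii~\cite{Ts}.
Takahasi~\cite{Ta} obtained parameter sets of asymptotically full
measure for circle maps that expand strongly away from their critical
points. Our maps are of a different kind. In a natural coordinate they
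expand only on a vanishing fraction of the phase space, and elsewhere
they are slightly contracting perturbations of a rotation, so the
arithmetic of $b$ enters. We also use theorems of Gao and Shen~\cite{GS}
and of Rivera-Letelier~\cite{RL}, which are stated where they are
needed.

\section{Dynamical model}\label{s:model}

For $a>4$ the map $f_{a,b}$ has two critical points, both nondegenerate.
The interval between the two critical values is called the \emph{core}.

\begin{definition}\label{d:stoch}
The map $f=f_{a,b}$, with $a>4$, is \emph{Collet--Eckmann} if all its
periodic orbits have multipliers of modulus larger than $1$, and both
critical values $v$ satisfy
\[
\liminf_{n\to\infty}\frac1n\log|(f^n)'(v)|>0.
\]
It is \emph{stochastic} if, in addition, the core is invariant, every
trajectory in $(0,1)$ enters the core, and $f$ is topologically exact
there. The last condition means that every nondegenerate subinterval of
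the core is mapped onto the core by some iterate.
\end{definition}

From now on $a$ exceeds a large absolute constant. The letter $C$
denotes positive absolute constants that may change from line to line.
We put
\begin{gather*}
t=ab,\qquad L=\log a,\qquad \rho=2\log L,\qquad H=1300\log L,\\
\Lambda=L^{1200},\qquad \delta=1/50,\qquad \gamma=\delta/4=1/200.
\end{gather*}
These values are not optimized, and the resulting threshold for $a$ is
enormous.

As in~\cite{B1}, we pass to the logarithm of the odds. The substitution
$x=\sigma(u)=1/(1+e^{-u})$ conjugates $f_{a,b}$ on $(0,1)$ to
\[
F(u)=u+t-a\sigma(u),\qquad u\in\R,
\]
and preserves the properties in Definition~\ref{d:stoch}. We have
$F'=1-g$, where
\[
g(u)=\frac{ae^{-|u|}}{(1+e^{-|u|})^2},\qquad (\log g)'(u)=-\tanh(u/2).
\]
In particular $|g'|\le g$. The critical points are $\pm c$, where
$ae^{-c}=(1+e^{-c})^2$. Hence $L-1<c<L$, $a\sigma(-c)=1+e^{-c}$, and
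\begin{equation}\label{gsize}
\tfrac14e^{c-|u|}\le g(u)\le ae^{-|u|}\le2e^{c-|u|}.
\end{equation}
The core becomes
\[
I=[F(c),F(-c)]=[t-a+c+1+e^{-c},\ t-c-1-e^{-c}].
\]

We define a window $W$, its expanding part $Y$, and its critical part
$Z$ by
\[
W=[-c-\rho,c+\rho],\qquad Y=(-c+4,c-4),\qquad Z=W\setminus Y,
\]
and we use three weights:
\begin{gather*}
w(u)=\max\Big\{1,\frac1{\dist(u,\{\pm c\})}\Big\},\\
N(u)=\frac{g(u)+1/a}{|F'(u)|},\qquad \psi(u)=\min\{1,g(u)+1/a\}.
\end{gather*}
The formula for $(\log g)'$ and~\eqref{gsize} give
\begin{equation}\label{elem}
\begin{gathered}
|F'|\ge\frac1{Cw}\ \text{ and }\ N\le Cw\psi\ \text{ on }\R,\\
|F'|\le\frac Cw\ \text{ on }Z,\qquad
|F'|\ge12\ \text{ and }\ N\le2\ \text{ on }Y.
\end{gathered}
\end{equation}
If $u\in Z$ and $\xi$ is the nearest critical point, then integration
gives
\begin{equation}\label{fold}
|F(u)-F(\xi)|\le\rho+C,\qquad
|F(u)-F(\xi)|\le Cw(u)^{-2}\ \text{ if }w(u)>1.
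\end{equation}

For a point $u$ we write $u_j=F^j(u)$ and
\[
D_n(u)=|(F^n)'(u)|,\qquad A_n(u)=\sum_{j<n}N(u_j)D_j(u),\qquad
S_n(u)=A_n(u)+D_n(u).
\]
If $D_n(u)=0$, we set $S_n(u)=\infty$. We have $S_0=1$, and $S_n$
increases strictly as long as it is finite. Indeed,
$S_{n+1}-S_n=(|F'(u_n)|-1+N(u_n))D_n$, and $N>g\ge1-|F'|$ wherever
$|F'|<1$. The chain rule gives
\begin{equation}\label{concat}
A_{n+j}(u)=A_n(u)+D_n(u)A_j(u_n).
\end{equation}
For $n\ge1$ let $T_n=A_n+\max_{j<n}D_j$. Then
\begin{equation}\label{T}
T_n(u)\le2S_n(u),\qquad T_n(u)\le(2+N(u_{n-1}))S_{n-1}(u).
\end{equation}

Nearby parameters are described by the maps
\begin{equation}\label{G}
G(u)=u+t+\tau/a-a\sigma(\lambda u),\qquad\lambda=1+\omega/L.
\end{equation}
Multiplication by $\lambda$ conjugates $G$ to the map $F$ with
parameters $(\lambda a,\,b+\tau/a^2)$. For $|h|,|\omega|\le1$ we have
\begin{equation}\label{gpert}
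\big(1+|u+h|/L\big)\,g(\lambda(u+h))\le C\big(g(u)+a^{-2}\big).
\end{equation}
For $|u|\le4L$ this holds because $|\lambda(u+h)-u|\le6$. For $|u|>4L$
it holds because $|\lambda(u+h)|\ge0.9|u|$.

One lemma controls changes of both the point and the parameters.

\begin{lemma}\label{l:dist}
There is an absolute constant $\theta\in(0,1)$ with the following
property. Let $n\ge1$, $D_n(u)>0$ and $|\tau|,|\omega|\le\eta$. If
$\eta>0$, assume that
\begin{equation}\label{extra}
D_j(u)\ge1/2\ \text{ for }j<n,\qquad \sum_{j<n}N(u_j)/D_j(u)\le10.
\end{equation}
Let $\kappa=|h|+\eta$ satisfy $\kappa T_n(u)\le\theta$. Then for
$1\le j\le n$
\[
|G^j(u+h)-u_j|\le\frac{\kappa D_j(u)}{2\theta},\qquad
\frac12\le\frac{(G^j)'(u+h)}{(F^j)'(u)}\le2,
\]
and the last ratio equals $1+O(\kappa T_j(u))$.
\end{lemma}

\begin{proof}
By~\eqref{gpert} and the mean value theorem, for $z\in\R$ and $|s|\le1$,
\begin{align*}
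|G(z)-F(z)|&\le C_0\,\eta\,(g(z)+1/a),\\
|G'(z+s)-F'(z)|&\le C_0(|s|+\eta)(g(z)+1/a),
\end{align*}
with an absolute constant $C_0$. Put $C_1=2+20C_0$, and choose $\theta$
so that $C_1\theta\le1/2$ and $C_0(C_1+2)\theta\le1/4$.

Let $h_j=G^j(u+h)-u_j$. Suppose that $j<n$ and $|h_i|\le C_1\kappa D_i$
for all $i\le j$, which is true for $j=0$. Then $|h_i|\le1/2$. For $z$
between $u_i$ and $u_i+h_i$ we get
\[
\Big|\frac{G'(z)}{F'(u_i)}-1\Big|\le
e_i:=C_0(C_1+2)\kappa N(u_i)D_i,\qquad\sum_{i<n}e_i\le\frac14.
\]
Consequently
\[
\frac{|h_{i+1}|}{D_{i+1}}\le(1+e_i)\frac{|h_i|}{D_i}
+C_0\eta\frac{N(u_i)}{D_i},
\]
so $|h_{j+1}|/D_{j+1}\le e^{1/4}(|h|+10C_0\eta)\le C_1\kappa$. This
closes the induction. Multiplying the estimates for $G'/F'$ gives the
claims about derivatives.
\end{proof}

\section{Near the rotation}\label{s:rot}

Write $\|u\|=\dist(u,a\Z)$. Since
\begin{equation}\label{rot}
\|F(u)-u-t\|\le ae^{-|u|},
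\end{equation}
outside $W$ the map $F$ is close to the rotation by $t$ of the circle
$\R/a\Z$. The following conditions concern only trajectories of this
rotation.

\begin{definition}\label{d:adm}
The pair $(a,b)$ is \emph{admissible} if the following hold.
\begin{itemize}
\item[(A1)] $a/L\le t\le a-a/L$.
\item[(A2)] For some $q$, the points $jt$, $0\le j<q$, cut $\R/a\Z$ into
$q$ arcs with lengths in $[1,\,1.95L]$.
\item[(A3)] For each critical value $v$, the least integer $m=m(v)\ge0$
with $\|v+mt\|\le c+H$ satisfies $\|v+mt\|\le c-H$.
\end{itemize}
\end{definition}

Condition (A2) implies that $m(v)$ exists and that $m(v)<q\le a$. In
this section and the next one $(a,b)$ is admissible, unless stated
otherwise.

By (A1) we have $W\subset I$, and $|u|=\|u\|$ whenever $u\in I$ and
$\|u\|\le3L$. Moreover, $u+1<F(u)\le F(-c)$ for $u\le-c$, and
$F(c)\le F(u)<u-1$ for $u\ge c$. Hence $F(I)=F([-c,c])=I$, and every
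trajectory enters $I$.

A piece of a trajectory contained in $I\setminus W$ will be called an
\emph{excursion}.

\begin{lemma}\label{l:exc}
If $u_0,\dots,u_{n-1}$ is an excursion, then $n<a$,
\[
\sum_{j<n}g(u_j)\le\frac1L,\qquad
\sum_{j<n}\psi(u_j)\le\sum_{j<n}N(u_j)\le2,
\]
and for $j\le n$ we have $\|u_j-u-jt\|\le1/L$ and
$1-1/L\le(F^j)'(u)\le1$.
\end{lemma}

\begin{proof}
Let $j<\min\{n,q\}$, and suppose that $\|u_i-u-it\|\le1/L$ for $i\le j$.
By (A2), the points $u_0,\dots,u_j$ are at least $1/2$ apart. They lie
outside $W$, so
\[
\sum_{i\le j}ae^{-|u_i|}\le Ce^{-\rho}\le1/L.
\]
By~\eqref{rot}, the supposed inequality extends to $i=j+1$. It therefore
holds for all $i\le\min\{n,q\}$.

By (A2), some $j<q$ satisfies $\|u+jt\|\le0.975L$. If $n\ge q$, this
would give $u_j\in W$. So $n<q\le a$. The other claims follow from the
displayed bound and~\eqref{gsize}.
\end{proof}

\begin{lemma}\label{l:first}
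Let $v$ be a critical value, $m=m(v)$, and let $z\in I$ satisfy
$|z-v|\le2\rho$. Then $z_j\notin W$ for $j<m$, and
\[
|z_m|\le c-H+2\rho+1,\qquad D_{m+1}(z)\ge2\Lambda.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{l:exc}, $\|z_j-v-jt\|\le2\rho+1$ up to and including the
first visit to $W$. Since $H>3\rho+1$, condition (A3) shows that this
visit occurs at time $m$, at the stated place. Then
$g(z_m)\ge L^{1296}/(4e)$ by~\eqref{gsize}, while $D_m(z)\ge1/2$.
\end{proof}

In particular, $v_m\in Y$, $S_m(v)\le3$ and $S_{m+1}(v)\ge2\Lambda$.

\section{Along the critical trajectories}\label{s:crit}

Call a time $n$ \emph{bad} for a critical value $v$ if
\[
w(v_n)>S_n(v)^\delta.
\]
Let $X^*=X^*(a,b)$ be the infimum of $S_n(v)$ over both critical values
and all their bad times. If $X^*$ is finite, it is attained at the first
bad time of one of the critical values. No time $n\le m(v)$ is bad, so
$X^*\ge2\Lambda$. We call an admissible pair \emph{good} if
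$X^*=\infty$.

\subsection{Growth of derivatives}

For $X\ge4$, let $\mathcal P(X)$ be the following statement. For each
critical value $v$ there is a first time $p$ with $S_p(v)>X$, and, with
$m=m(v)$ and all quantities evaluated at $v$,
\begin{itemize}
\item[(P1)] $D_n\ge S_n^{1-3\delta}$ for $m<n\le p$;
\item[(P2)] $\sum_{m<n\le p}\psi(v_n)D_n^{-\gamma}\le1$;
\item[(P3)] if $p$ is bad, then $D_p\ge S_p^{1-\delta/2}$.
\end{itemize}
Note that necessarily $p>m$. We will prove $\mathcal P(X)$ for $X<X^*$
by induction. The inductive step rests on the next lemma, which says
that the derivative lost near a critical point is more than recovered
later.

\begin{lemma}\label{l:block}
Let $u\in W\setminus\{\pm c\}$ and $w=w(u)$. If $w>L$, assume that
$w^{1.9}<X^*$ and that $\mathcal P(w^{1.9})$ holds. Then there is
$r=r(u)\ge1$ such that $u_r\in W$ and
\begin{itemize}
\item[(B1)] $D_r(u)\ge2w^{2/3}$, and $D_r(u)\ge L^{1/2}$ if $u\in Z$;
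\item[(B2)] $S_j(u)\le C(w+D_j(u))$ and $D_j(u)\ge1/(Cw)$ for $j\le r$;
\item[(B3)] $\sum_{j<r}\psi(u_j)D_j(u)^{-\gamma}\le Cw^\gamma$;
\item[(B4)] $w(u_j)\le w$ for $j<r$.
\end{itemize}
For $u\in Y$, the number $r$ is the first return time to $W$.
\end{lemma}

\begin{proof}
It suffices to find $s\ge1$ for which (B1)--(B4) hold with $s$ in place
of $r$ and with the bounds in (B1) doubled. We then let $r$ be the first
time $r\ge s$ with $u_r\in W$. By Lemma~\ref{l:exc}, the added excursion
changes the derivative by a factor in $[1/2,1]$, adds at most $2D_s(u)$
to $A_s(u)$, and adds at most $2$ to the sum in (B3). Its points have
weight $w(u_j)=1$.

\emph{Case 1: $u\in Y$.} Then $w=1$, and $s=1$ works by~\eqref{elem}.

In the other cases $u\in Z$, so $1/(Cw)\le|F'(u)|\le C/w$. Let $v$ be
the image of the critical point nearest to $u$.

\emph{Case 2: $u\in Z$ and $w\le L$.} By~\eqref{fold},
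Lemma~\ref{l:first} applies to $z=F(u)$. Take $s=m(v)+2$. Then
$u_1,\dots,u_{s-2}$ is an excursion, $u_{s-1}\in Y$, and
$D_s(u)\ge\Lambda/(CL)$. All claims follow from~\eqref{elem} and
Lemma~\ref{l:exc}.

\emph{Case 3: $w>L$.} Put $X=w^{1.9}$, and let $p$ be the time given by
$\mathcal P(X)$ for $v$. No time $j<p$ is bad, so
$w(v_j)\le X^\delta=w^{0.038}$ for these $j$. By~\eqref{T},
\[
T_p(v)\le CX^{1+\delta}=Cw^{1.938}.
\]
On the other hand, $|F(u)-v|\le Cw^{-2}$. Thus Lemma~\ref{l:dist}
applies to $v$, with $\eta=0$ and $h=F(u)-v$. It gives
\begin{equation}\label{bind}
\frac{D_j(v)}{Cw}\le D_{j+1}(u)\le\frac{CD_j(v)}w\quad(j\le p),\qquad
|u_{j+1}-v_j|\le Cw^{-0.1}\quad(j<p).
\end{equation}
It also gives $|F'(u_{j+1})|\ge|F'(v_j)|/4$ for $j<p$. Since
$|g'|\le g$, we get $N(u_{j+1})\le CN(v_j)$ and
$\psi(u_{j+1})\le C\psi(v_j)$ for $j<p$.

Take $s=p+1$. By (P1),
\[
D_s(u)\ge X^{1-3\delta}/(Cw)=w^{0.786}/C\ge4w^{2/3},
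\]
which proves the doubled (B1). Next,
$A_s(u)\le Cw+CA_p(v)/w\le Cw$, and $D_j(v)\ge1/2$ for $j\le p$.
With~\eqref{bind}, this proves (B2). By Lemma~\ref{l:exc} and (P2),
$\sum_{j<p}\psi(v_j)D_j(v)^{-\gamma}\le C$, which proves (B3). Finally,
for $j<p$ the distance from $u_{j+1}$ to $\{\pm c\}$ is at least
$w^{-0.038}-Cw^{-0.1}\ge1/w$. This proves (B4).
\end{proof}

\begin{proposition}\label{p:growth}
The statement $\mathcal P(X)$ holds whenever $4\le X<X^*$.
\end{proposition}

\begin{proof}
By induction on $\lfloor\log_2X\rfloor$, we may assume $\mathcal P(X')$
for $4\le X'\le X/2$. Since $X^{1.9\delta}\le X/2$, Lemma~\ref{l:block}
applies to every $u\in W$ with $w(u)\le X^\delta$.

Fix $v$ and put $n_0=m(v)$. As long as $S_{n_l}\le X$, the time $n_l$ is
not bad, so
\[
w_l:=w(v_{n_l})\le S_{n_l}^\delta\le X^\delta,
\]
and we can define $n_{l+1}=n_l+r(v_{n_l})$. By Lemmas~\ref{l:exc}
and~\ref{l:first}, $D_n\ge\Lambda$ for $n_0<n\le n_1$. By (B1),
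$D_{n_{l+1}}\ge2D_{n_l}$. So the construction stops at some $k\ge1$ with
$S_{n_k}>X$. Hence $p$ exists, and $n_{k-1}<p\le n_k$.

Let $1\le l\le k$. By~\eqref{concat}, (B2) and (B1),
\[
S_{n_l}\le C\sum_{i<l}\big(w_iD_{n_i}+D_{n_{i+1}}\big)
\le C\sum_{i<l}w_i^{1/3}D_{n_{i+1}}\le CS_{n_l}^{\delta/3}D_{n_l}.
\]
Since $S_{n_l}\ge\Lambda$, it follows that
\begin{equation}\label{free}
D_{n_l}\ge S_{n_l}^{1-\delta/2}.
\end{equation}
If $p<n_k$, then (B4) gives $w(v_p)\le w_{k-1}\le S_p^\delta$, so $p$ is
not bad. Thus~\eqref{free} proves (P3).

For $n_0<n\le n_1$ we have $S_n\le CD_n$, which gives (P1). For
$n_l<n\le n_{l+1}$ with $1\le l<k$, we get from (B2) and~\eqref{free}
that
\[
S_n\le CS_{n_l}^{1+\delta}+CD_n,\qquad
D_n\ge S_{n_l}^{1-3\delta/2}/C.
\]
Hence $S_n\le CD_n^{102/97}$. As $102/97<1/(1-3\delta)$ and
$S_n\ge\Lambda$, (P1) follows.

In (P2), the times $n_0<n<n_1$ and $n=n_k$ contribute at most
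$3\Lambda^{-\gamma}$. For $1\le l<k$ we have $w_l\le D_{n_l}^{1/2}$
by~\eqref{free}. So by (B3) the times $n_l\le n<n_{l+1}$ contribute at
most
\[
C(w_l/D_{n_l})^\gamma\le C(2^{l-1}\Lambda)^{-\gamma/2}.
\]
The total is at most $C\Lambda^{-\gamma/2}\le1$.
\end{proof}

\subsection{Good parameters}

For topological exactness we need one more condition on the rotation:
\begin{itemize}
\item[(A4)] For some $q'$, the points $jt$, $0\le j<q'$, cut $\R/a\Z$
into $q'$ arcs with lengths in $[1.1L,\,L^3]$.
\end{itemize}

\begin{proposition}\label{p:good}
If $(a,b)$ is good, then $\sum_n1/D_n(v)<\infty$ for both critical
values, and all periodic orbits have multipliers of modulus larger than
$1$. If (A4) also holds, then $F$ is topologically exact on $I$.
\end{proposition}

\begin{proof}
Now $\mathcal P(X)$ holds for all $X\ge4$. Since $\psi\ge1/a$,
summability follows from (P1) and (P2). In particular, no critical point
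is periodic. Every periodic orbit lies in $I$ and meets $W$, and
Lemma~\ref{l:block} applies to all noncritical points of $W$. By (B1)
the derivatives along such an orbit are unbounded, which proves the
second claim.

Assume (A4), and let $K\subset I$ be a nondegenerate closed interval. As
long as its images miss $Z$, each of them lies in $Y$ or in
$I\setminus W$. A step in $Y$ multiplies the length by at least $12$.
An excursion lasts fewer than $a$ steps and multiplies the length by at
least $1/2$. Therefore some image $K'$ meets $Z$ and has length
$\ell\ge|K|/2$.

Suppose that $\ell<1/L$. There is $u\in K'\cap Z$ with $w(u)\le2/\ell$.
For $r=r(u)$, (B1) and (B2) give $S_r(u)\le Cw(u)^{1/3}D_r(u)$. Apply
Lemma~\ref{l:dist} on a subinterval of $K'$ with endpoint $u$ and length
$\min\{\ell/2,\theta/(2S_r(u))\}$. We get
\[
|F^r(K')|\ge\min\{\ell L^{1/2},\ell^{1/3}\}/C\ge4\ell\ge2|K|.
\]
Repeating the argument, we reach an image of $K$ that contains an
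interval of length $1/L$ meeting $Z$. By~\eqref{elem} and~\eqref{fold},
the image of that interval has length at least $L^{-2}/C$ and lies
within $2\rho$ of a critical value. By Lemma~\ref{l:first}, a further
image $K''$ of $K$ has length at least $L^4$.

By (A4), there are $y$ and $0\le j<q'$ with $[y-H,y+H]\subset K''$ and
$\|y+jt\|=0$. Moreover, $\|y+it\|\ge1.1L$ for $0\le i<j$. By
Lemma~\ref{l:exc}, the points of $[y-H,y+H]$ stay outside $W$ before
time $j$, and $F^j(K'')\supset[1-H,H-1]$. Since $ae^{1-H}<a/L^2$,
condition (A1) gives $F(1-H)>c$ and $F(H-1)<-c$. Hence
$F^{j+2}(K'')=I$.
\end{proof}

\subsection{Average behavior}

We now explain what Definition~\ref{d:stoch} means for typical
trajectories. Rivera-Letelier~\cite[Corollary~A]{RL} proved the
following. If a smooth, topologically exact interval map with finitely
many nonflat critical points is Collet--Eckmann, then the Lyapunov
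exponents of its invariant probability measures have a positive lower
bound. Moreover, it has an absolutely continuous invariant probability
measure with exponential decay of correlations for Lipschitz
observables. The rest of the next proposition is a standard consequence,
and does not use admissibility.

\begin{proposition}\label{p:stat}
Let $a$ be large and let $f=f_{a,b}$ be stochastic. Then $f$ has a
unique absolutely continuous invariant probability measure $\mu$. It is
exponentially mixing, and there is $\chi>0$ such that for Lebesgue
almost every $x$ and every continuous $\varphi\colon[0,1]\to\R$,
\[
\lim_{n\to\infty}\frac1n\sum_{k<n}\varphi(f^k(x))=\int\varphi\,d\mu,
\qquad\lim_{n\to\infty}\frac1n\log|(f^n)'(x)|=\chi.
\]
\end{proposition}

\begin{proof}
We work with $F$ on $I$. Let $\mu$ be the measure from the quoted
theorem and $\chi>0$ its exponent. Let $B$ be the set of points at which
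both formulas hold. Then $F(B)\subset B$, and $\mu(B)=1$ by the ergodic
theorem.

The function $\log|F'|$ is $\mu$-integrable, and $N\le a/|F'|$. By the
ergodic theorem in the natural extension, the series
$\sum_{k\ge1}N(u_{-k})/D_k(u_{-k})$ converges for almost every two-sided
trajectory. Its value at the $n$th shift of the trajectory bounds
$A_n(u_0)/D_n(u_0)$. By Poincar\'e recurrence,
$\liminf_nS_n(u)/D_n(u)<\infty$ for $\mu$-almost every $u$.

Choose such a point $u\in B$ that is also a Lebesgue density point of
$B$. The intervals of radius $\theta/(2S_n(u))$ about $u$ shrink to $u$.
By Lemma~\ref{l:dist}, along a subsequence $F^n$ maps them with bounded
distortion onto intervals of length bounded away from zero. Hence $B$
has full measure in some interval, and by exactness in $I$. All
trajectories enter $I$, and preimages of null sets are null. So the
formulas hold almost everywhere, which also implies the uniqueness of
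$\mu$.
\end{proof}

\section{In the parameter plane}\label{s:par}

We first show that critical trajectories move quickly with the
parameters. Let $\xi$ be a critical point of $F$ and $v=F(\xi)$. For the
map $G$ in~\eqref{G}, let $\txi$ be the corresponding critical point,
and put $\tv=G(\txi)$ and $\tv_j=G^j(\tv)$. The equation
$\lambda g(\lambda\txi)=1$ shows that $\partial_\tau\txi=0$ and
$|\partial_\omega\txi|\le C$. It follows that
$|\tv-v|\le C(|\tau|+|\omega|)$.

\begin{lemma}\label{l:trans}
There is an absolute constant $\theta_1>0$ with the following property.
Let $(a,b)$ be admissible, $n>m=m(v)$ and $S_{n-1}(v)<X^*$. If
$|\tau|,|\omega|\le\theta_1/S_n(v)$, then $|\tv_j-v_j|\le1/2$ for
$j\le n$, and
\[
|\partial_\omega\tv_n|\ge D_n(v)/L^4.
\]
If $m\ge a/L^3$, then also $|\partial_\tau\tv_n|\ge D_n(v)/L^4$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{p:growth} with $X=\max\{4,S_{n-1}\}$, so that
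$p=n$. We have $D_j\ge\Lambda^{0.94}$ for $m<j\le n$, and
$w(v_j)\le D_j^{2\delta}$ for $m<j<n$. Since $N\le Cw\psi$ and
$\psi\ge1/a$, (P2) yields
\begin{equation}\label{tails}
\sum_{m<j<n}\frac{N(v_j)}{D_j}\le\Lambda^{-1/2},\qquad
\sum_{m<j\le n}\frac1{D_j}\le a\Lambda^{-1/2}.
\end{equation}
Together with Lemma~\ref{l:exc}, this verifies~\eqref{extra}. So for
small $\theta_1$, Lemma~\ref{l:dist} applies and gives the first claim.

Put $\tv_{-1}=\txi$. Since $G'(\txi)=0$, for either parameter we have
\begin{equation}\label{sum}
\frac{\partial\tv_n}{(G^n)'(\tv)}
=\sum_{j=-1}^{n-1}\frac{(\partial G)(\tv_j)}{(G^{j+1})'(\tv)}.
\end{equation}
It suffices to show that this sum has modulus at least $2/L^4$.

For $\tau$ we have $\partial_\tau G=1/a$. Each of the $m+1$ terms with
$j<m$ is at least $1/(2a)$. By~\eqref{tails}, the other terms have total
modulus at most $2\Lambda^{-1/2}$. This is enough when $m\ge a/L^3$.

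For $\omega$ we have $(\partial_\omega G)(u)=-ug(\lambda u)/L$. The term
with $j=-1$ equals
\[
-\frac{\txi}{\lambda L}=-\frac\xi L+O(1/L).
\]
By~\eqref{gpert}, Lemma~\ref{l:exc} and~\eqref{tails}, the terms with
$0\le j<m$ or $j>m$ add up to $O(1/L)$. By Lemmas~\ref{l:dist},
\ref{l:exc} and~\ref{l:first}, we have $(G^m)'(\tv)=1+O(1/L)$ and
$|G'(\tv_m)|\ge\Lambda/2$. So the term with $j=m$ equals
\[
\frac{\tv_m}{\lambda L}\cdot
\frac{\lambda g(\lambda\tv_m)}{\lambda g(\lambda\tv_m)-1}\cdot
\frac1{(G^m)'(\tv)}=\frac{v_m}L+O(1/L).
\]
The sum is therefore $(v_m-\xi+O(1))/L$. By Lemma~\ref{l:first},
$|v_m-\xi|\ge H/2$, so its modulus exceeds $1/L$.
\end{proof}

To pass from summability to exponential growth we use the Main Theorem
of Gao and Shen~\cite{GS}, in the following form. Let $\phi_s$ be a
smooth family of self-maps of a compact interval. Assume that the
critical points of $\phi_0$ are interior and nondegenerate, and that
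$\phi_0$ has no attracting or neutral periodic orbit. Assume also that
for each critical point $\xi$, with $v=\phi_0(\xi)$,
\[
\sum_{j\ge0}\frac1{|(\phi_0^j)'(v)|}<\infty,\qquad
\sum_{j\ge0}\frac{(\partial_s\phi_s)|_{s=0}(\phi_0^j(\xi))}
{(\phi_0^j)'(v)}\ne0.
\]
Then $0$ is a Lebesgue density point of the set of $s$ for which the
derivatives of the iterates of $\phi_s$ grow exponentially at every
critical value.

\begin{proposition}\label{p:excl}
\textup{(i)} Fix a large $a$. Consider those $b$ for which $(a,b)$ is
admissible and $m(v)\ge a/L^3$ for both critical values. Except for a
set of measure at most $1/L$, all of them give good pairs and
Collet--Eckmann maps.

\textup{(ii)} Fix $b$ and a large $R$. Consider those $a\in[R,2R]$ for
which $(a,b)$ is admissible. Except for a set of measure at most
$R/\log R$, all of them give good pairs and Collet--Eckmann maps.
\end{proposition}

\begin{proof}
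We treat both cases together. Around any given parameter we use the
affine coordinate $\tau$ in case~(i) and $\omega$ in case~(ii). In
case~(ii), $L$ and $\Lambda$ vary only by bounded factors.

Choose the left or the right critical value. Let $E_k$ be the set of
parameters under consideration for which this critical value has a first
bad time $n$ with
\[
S_n(v)=X^*\in[2^k,2^{k+1}).
\]
The set $E_k$ is empty unless $2^k\ge\Lambda/C$. For a parameter in
$E_k$, Lemma~\ref{l:trans} applies to this $n$, and (P1)--(P3) hold with
$p=n$.

Divide the parameter range into equal intervals $J$ whose length, in the
coordinate centered at any of their points, lies between $2^{-k}/C$ and
$\theta_12^{-k-1}$. Fix one $J$ that meets $E_k$.

We first count the first bad times that occur in $E_k\cap J$. They are
bounded, by (P2) and $\psi\ge1/a$. Center the coordinate at a parameter
of $E_k\cap J$ whose first bad time $n$ is the largest. If another
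parameter of $E_k\cap J$ has first bad time $n'\le n$, then its map $G$
satisfies
\begin{equation}\label{close}
\dist(\tv_{n'},\{\pm\txi\})\le2\cdot2^{-\delta k}.
\end{equation}
By Lemma~\ref{l:trans}, $v_{n'}$ is within distance $1$ of $\{\pm c\}$.
Hence $n'>m(v)$ and $\psi(v_{n'})\ge1/C$. Since $D_{n'}(v)<2^{k+1}$,
(P2) allows at most $C2^{\gamma k}$ such times $n'$.

Now fix one of these times $n'$, and center the coordinate at a
parameter of $E_k\cap J$ whose first bad time is $n'$. By (P3) and
Lemma~\ref{l:trans}, the derivatives of both functions
$\tv_{n'}\pm\txi$ have modulus at least $2^{(1-\delta/2)k}/(2L^4)$
throughout $J$. Thus~\eqref{close} holds on a fraction at most
$CL^42^{-\delta k/2}$ of $J$.

Since $\delta/2=2\gamma$, the set $E_k$ occupies a fraction at most
$CL^42^{-\gamma k}$ of the parameter range. Summing over $k$ and over
the two critical values, we see that the parameters under consideration
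that are not good occupy a fraction at most
$CL^4\Lambda^{-\gamma}=CL^{-2}$.

At a good parameter we apply the theorem of Gao and Shen to the family
$G$ on the invariant interval $[-2a,2a]$. Its hypotheses follow from
Proposition~\ref{p:good} and from the lower bound for~\eqref{sum} at
$\tau=\omega=0$, which is uniform in $n$. So the set of good parameters
whose maps are not Collet--Eckmann contains none of its density points.
It therefore has measure zero.
\end{proof}

\subsection{Fixed learning rate}

It remains to find admissible pairs. We start with a fixed $a$.

Let $p_k/q_k$ be the convergents of an irrational $b\in(0,1)$, starting
from $0/1$, and let $\ell_k=a|q_kb-p_k|$. We recall two classical facts
about continued fractions. First, $\ell_k\ge\ell_{k+1}+\ell_{k+2}$.
Second, the points $jt$, $0\le j<q_{k+1}$, cut $\R/a\Z$ into arcs of
lengths $\ell_k$ and $\ell_k+\ell_{k+1}$. In particular
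$q_{k+1}\ell_k\le a$.

Note also that each critical value is congruent modulo $a$ to $y+t$,
where
\begin{equation}\label{y}
y=\pm(c+1+e^{-c})
\end{equation}
does not depend on $b$.

\begin{lemma}\label{l:arith}
For all $b\in(0,1)$ outside a set of measure at most $C(\log L)^2/L$,
the pair $(a,b)$ satisfies (A1)--(A4), and $m(v)\ge a/L^3$ for both
critical values.
\end{lemma}

\begin{proof}
For an integer $n\ge1$ and real $z$, the set of $t\in(0,a)$ with
$\|nt-z\|\le s$ has measure at most $2s$. So, after discarding a set of
$b$ of measure $C/L$, we may assume that $b$ is irrational, that (A1)
holds, and that
\begin{equation}\label{dioph}
\|nt\|>1\ \text{ for }1\le n\le2a/L,\qquad
\|nt\|>3L\ \text{ for }1\le n\le2a/L^3.
\end{equation}
For the first $k$ with $\ell_k\le L/2$ we have
$q_k\le a/\ell_{k-1}<2a/L$, so $\ell_k>1$. This gives (A2). Likewise,
the first $k$ with $\ell_k\le L^3/2$ has $\ell_k>3L$, which gives (A4).

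Fix a critical value and put $n=m(v)+1\le a$. Then
$\|nt\|\le2c+H+2<3L$, so $m(v)\ge a/L^3$ by~\eqref{dioph}. If (A3) fails
for $v$, then
\begin{equation}\label{edge}
\|nt-z\|\le H\quad\text{for one of the two numbers }z=-y\pm c.
\end{equation}
The values $n\le4a/L$ account for a set of $t$ of measure at most
$CHa/L$. The remaining values lie in at most $C\log L$ ranges
$M<n\le2M$ with $M\ge4a/L$. We claim that each range also accounts for
measure at most $CHa/L$. This will finish the proof, because $b=t/a$.

By Dirichlet's theorem there are coprime integers $0\le p\le q$ with
$1\le q\le M$ and
\[
|qt-pa|<a/M\le L/4.
\]
Every multiple of $a/q$ on the circle is then within $L/4$ of one of the
points $jt$, $1\le j\le q$. Since $q<n$, the points $y+jt$ with
$1\le j\le q$ miss the arc $[-c-H,c+H]$, which is longer than $2L$.
Hence $q\le a/L$.

Fix such $p,q$, and fix $z$. If $|nt-ka-z|\le H$ for integers $k$ and
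$n\in(M,2M]$, then
\[
|(np-kq)a/q-z|\le H+2a/q\le3a/q.
\]
So $np-kq$ takes at most $7$ values. Each value determines $n$ modulo
$q$, and then $n$ determines $k$. This leaves at most $14M/q$ pairs
$(n,k)$, and each pair confines $t$ to an interval of length at most
$2H/M$. Summing the resulting bound $28H/q$ over $z$, over $0\le p\le q$
and over $q\le a/L$ proves the claim.
\end{proof}

For a bound in the opposite direction we need periodic windows. The next
proof is the argument of~\cite[Lemma~3.1]{B1}, with estimates that are
uniform in the denominator and allow $b$ to move.

\begin{lemma}\label{l:window}
Let $0<p<q\le a/(10L)$ be coprime integers, and let
$|b-p/q|\le1/(2aq)$. Then $F$ has an attracting periodic orbit that
attracts both critical points.
\end{lemma}

\begin{proof}
Put $\ell=a/q\ge10L$ and $s=qt-pa\in[-1/2,1/2]$. Let
$k_i\in\{p-q,\dots,p-1\}$ be congruent to $ip$ modulo $q$, and let
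$0<j<q$ be the index with $k_j=-1$. The numbers $y_i=u_i-k_i\ell$
satisfy $y_0=u$, $y_q=F^q(u)$ and
\[
y_{i+1}=y_i+s/q+e_i,\qquad
e_i=\begin{cases}a\sigma(-u_i)&\text{if }k_i\ge0,\\
-a\sigma(u_i)&\text{if }k_i<0.\end{cases}
\]
If $0<i<q$, $i\ne j$ and $y_i\in[0,\ell]$, then $|u_i|\ge\ell$. In that
case $|e_i|\le a^{-9}$ and $0<F'(u_i)<1$.

For $u\in[c,\ell-c+2]$ we have $0<e_0\le1+e^{-c}$. By induction,
$-0.6\le y_i-u\le1.6$ for $i\le j$. Thus $F^j$ increases on this
interval and takes the value $-c$ at some point $z\ge\ell-c-2$.

For $u\in[c,z]$ we have $u_j\le-c$, so $-1-e^{-c}\le e_j<0$. Hence
$|y_i-u|\le2$ for all $i\le q$, and $0\le(F^q)'<1$ on $[c,z]$. As
$a\to\infty$, uniformly in $p$, $q$ and $b$,
\[
F^q(c)-c=s+1+o(1)>0,\qquad F^q(z)-z=s-1+o(1)<0.
\]
So $F^q$ is a contraction of $[c,z]$ into itself. Since $F^j(z)=-c$, the
orbit of its fixed point attracts both critical points.
\end{proof}

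We are ready for the main result.

\begin{theorem}\label{t:main}
There are absolute constants $a_0$ and $C$ such that for every
$a\ge a_0$,
\[
\frac1{20\log a}\le
\Leb\{b\in(0,1):f_{a,b}\text{ is not stochastic}\}
\le C\,\frac{(\log\log a)^2}{\log a}.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{l:arith} and Proposition~\ref{p:excl}(i), outside a set of
$b$ of measure $C(\log L)^2/L$ the pair $(a,b)$ is good and satisfies
(A4), and the map is Collet--Eckmann. The core is invariant and absorbs
all trajectories, by (A1). By Proposition~\ref{p:good}, the map is
stochastic.

The parameter intervals of Lemma~\ref{l:window} contain no
Collet--Eckmann maps. They are pairwise disjoint, because distinct
fractions with denominators $q,q'$ differ by at least $1/(qq')$. With
$\phi$ denoting Euler's function, their total length is
\[
\frac1a\sum_{2\le q\le a/(10L)}\frac{\phi(q)}q
=\Big(\frac6{\pi^2}+o(1)\Big)\frac1{10L}\ge\frac1{20L}.\qedhere
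\]
\end{proof}

\subsection{Fixed game}

Now we fix $b$ and let $a$ grow, which is the setting of~\cite{CFMP}.
For almost every game, the exceptional values of $a$ are rare.

\begin{corollary}\label{c:ae}
For almost every $b\in(0,1)$, the set of $a$ for which $f_{a,b}$ is
stochastic has logarithmic density one.
\end{corollary}

\begin{proof}
The stochastic pairs form a Borel set. Let $E_b$ be the set of
$a\ge a_0$ for which $f_{a,b}$ is not stochastic. By
Theorem~\ref{t:main} and Fubini's theorem,
\[
\int_0^1\int_{E_b}\frac{da}{a\sqrt{\log a}}\,db\le
C\int_{a_0}^\infty\frac{(\log\log a)^2}{a(\log a)^{3/2}}\,da<\infty.
\]
So for almost every $b$ the inner integral is finite, and then
$\int_{E_b\cap[a_0,R]}da/a=O_b(\sqrt{\log R})=o(\log R)$.
\end{proof}

The next theorem requires no Diophantine condition.

\begin{theorem}\label{t:irr}
Let $b\in(0,1)$ be irrational. The set of $a$ for which $f_{a,b}$ is
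Collet--Eckmann has upper density $1$ at infinity. The set of $a$ for
which $f_{a,b}$ is stochastic has upper density at least $1/20$.
\end{theorem}

\begin{proof}
Put $d_k=|q_kb-p_k|$. Since $d_k\ge d_{k+1}+d_{k+2}$, the inequality
$d_{k+1}/d_k>5/8$ implies $d_{k+2}/d_{k+1}<3/5$. Hence
$d_{k+1}\le\frac58d_k$ for infinitely many $k$. Let $k\to\infty$ along
these indices. Fix $s\in(0,1/2)$, put
\[
R_k=1.19\,\frac{\log(1/d_k)}{d_k},
\]
and consider $a\in[sR_k,R_k]$. Then $L=(1+o(1))\log(1/d_k)$. For large
$k$, condition (A1) holds and
\[
sL\le\ell_k\le1.2L,\qquad \ell_k+\ell_{k+1}\le1.95L.
\]
So (A2) holds with $q=q_{k+1}$. If $a\ge0.95R_k$, then $\ell_k\ge1.1L$,
and (A4) holds too.

Suppose that (A3) fails for $v$, and put $n=m(v)+1$. With $y$ as
in~\eqref{y}, some $0\le j<q$ has $\|y+jt\|\le0.975L$, and $j\ne0$.
Hence $0<n<q$, and so $\|nt\|\ge sL$. By~\eqref{edge}, $\|nt\|$ is
within $H+2$ of $0$ or of $2c$. The first option is impossible for large
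$k$. Therefore
\[
|a\dist(nb,\Z)-2\log a|\le2H.
\]
This forces $\dist(nb,\Z)\le3d_k/s$. The points $nb$, $0\le n<q$, are
$d_k$-separated modulo $1$, so at most $C/s$ values of $n$ can occur. On
our range $\log a$ varies by $\log(1/s)$, which is less than $H$ for
large $k$. So each such $n$ confines $a$ to an interval of length at
most $CR_kH/L=o(R_k)$.

Thus all $a\in[sR_k,R_k]$ outside a set of measure $o(R_k)$ give
admissible pairs. Apply Proposition~\ref{p:excl}(ii) to
$\lceil\log_2(1/s)\rceil$ intervals covering this range. Outside a
further set of measure $o(R_k)$, the pairs are good and the maps are
Collet--Eckmann. Since $s$ is arbitrary, the first claim follows. By
Proposition~\ref{p:good}, those of these maps with $a\ge0.95R_k$ are
stochastic, which proves the second claim.
\end{proof}

For rational $b$ and large $a$ there is an attracting periodic orbit,
by~\cite{B1} or by Lemma~\ref{l:window}. We obtain a dichotomy.

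\begin{corollary}\label{c:dich}
Let $b\in(0,1)$. The map $f_{a,b}$ is stochastic for arbitrarily large
values of $a$ if and only if $b$ is irrational.
\end{corollary}

In terms of the game, suppose that the agents learn aggressively, and
that the equilibrium $b$ and their common initial strategy are chosen
uniformly at random. By Theorem~\ref{t:main} and
Proposition~\ref{p:stat}, with probability close to one an infinitesimal
change of the initial strategy grows exponentially. At the same time,
every continuous quantity, such as the social cost, has a long-run
average that is the same for almost all initial strategies. For the
strategy itself this average is $b$, by~\cite{CFMP}.

\begin{problem}
Determine the exact order of the measure in Theorem~\ref{t:main}. Is it
$O(1/\log a)$?
\end{problem}

\end{document}
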